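\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\Wb}{\overline W}
\newcommand{\sat}{\operatorname{sat}^*}

\title{\Large\textbf{UNIQUENESS AND STABILITY FOR\\ DIAMOND-SATURATED FAMILIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
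Which diamond-saturated families of subsets of $[n]$ are the smallest? Ivan and Jaffe proved that the minimum size is $n+1$, and conjectured that it is attained only by a maximal chain, by the family of sets of size at most $1$, and by the family of sets of size at least $n-1$. We prove this for every $n$. We also show that a diamond-saturated family containing neither $\emptyset$ nor $[n]$ has at least $\frac{3n}{2}+1$ members, where the best previous bound was $n+1$.
\end{abstract}

\section{Introduction}
Let $\mathcal P$ be a finite poset. A family $\F$ of subsets of $[n]=\{1,\dots,n\}$ contains an \textit{induced copy} of $\mathcal P$ if some subfamily, ordered by inclusion, is isomorphic to $\mathcal P$. The family is $\mathcal P$-\textit{saturated} if it is maximal among families with no such copy. The least size of a $\mathcal P$-saturated family is denoted by $\sat(n,\mathcal P)$.

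The study of this parameter began with Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. It is expected to be either bounded or linear for every poset; see Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh}. Ivan and Jaffe \cite{four} recently completed the verification of this for posets on at most four points. Exact values are known in very few cases.

This paper concerns the \textit{diamond} $\mathcal D_2$, which consists of a bottom element, a top element, and two incomparable middle elements between them. It was shown in \cite{ferrara} that $\log_2 n\leq\sat(n,\mathcal D_2)\leq n+1$, and that a diamond-saturated family containing $\emptyset$ or $[n]$ has at least $n+1$ members. The difficulty therefore lies with families that contain neither set. Martin, Smith and Walker \cite{msw} proved a lower bound of $\sqrt n$, and Ivan \cite{minimal} improved it by a constant factor. Ivan and Jaffe then obtained the bound $\frac{n+1}{5}$ in \cite{linear}, and finally showed in \cite{exact} that $\sat(n,\mathcal D_2)=n+1$. Their argument does not identify the extremal families, and they proposed the following.

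\begin{conjecture}[\cite{exact}]\label{conj}
Let $\F$ be a diamond-saturated family with ground set $[n]$.
\begin{enumerate}
\item[(i)] If $|\F|=n+1$, then $\F$ is a maximal chain, $\{F:|F|\leq1\}$, or $\{F:|F|\geq n-1\}$.
\item[(ii)] If $\emptyset,[n]\notin\F$, then $|\F|\geq 2n-c$, where $c$ is an absolute constant.
\end{enumerate}
\end{conjecture}

We prove part (i) in full.

\begin{theorem}\label{unique}
Let $n\geq1$ and let $\F$ be a diamond-saturated family with ground set $[n]$. Then $|\F|\geq n+1$, with equality if and only if $\F$ is a maximal chain, $\{F:|F|\leq1\}$, or $\{F:|F|\geq n-1\}$.
\end{theorem}

For this it would be enough to gain a single set in the case $\emptyset,[n]\notin\F$. Our main result gains $\frac n2$ sets.

\begin{theorem}\label{main}
Let $n\geq1$ and let $\F$ be a diamond-saturated family with ground set $[n]$ such that $\emptyset,[n]\notin\F$. Then $|\F|\geq\frac{3n}{2}+1$.
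\end{theorem}

This goes half of the way from the bound of \cite{exact} to part (ii) of Conjecture~\ref{conj}. We neither prove nor disprove that part.

Our setup follows \cite{exact}. The minimal sets of $\F$ are studied together with the middle elements of certain diamonds, and the points that lie in no minimal set are treated separately. The counting is different, and rests on three ideas. First, a short linear algebra argument replaces the nested families of \cite{exact}. Second, a peeling procedure provides one further set for each point that lies in no minimal set. Together these show that, apart from a degenerate case, $\F$ has $n$ members \textit{even after its maximal sets are removed}. Third, in the hardest case we count $\F$ a second time, through a subgraph of its Hasse diagram, and whatever this count loses is gained by the first one. The proofs are self-contained, and in particular do not use the value of $\sat(n,\mathcal D_2)$.

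Section 2 fixes the notation, collects the basic lemmas, and deals with families containing $\emptyset$ or $[n]$. Section 3 contains the linear algebra and the peeling procedure. Both theorems are proved in Section 4.

Throughout, a \textit{member} is a set belonging to $\F$. We write $F+i$ for $F\cup\{i\}$ and $F-i$ for $F\setminus\{i\}$. A set \textit{splits} $S$ if it contains some but not all of the points of $S$. The family $\{[n]\setminus F:F\in\F\}$ is diamond-saturated whenever $\F$ is, and the \textit{dual} of a statement is the result of applying it to this family.

\section{Setup and preliminary lemmas}
Let $\F$ be a diamond-saturated family with ground set $[n]$. Let $\A$ be the family of its minimal members and $\X$ the family of its maximal members. As in \cite{exact}, put
$$W=[n]\setminus\bigcup_{A\in\A}A\qquad\text{and}\qquad\Wb=\bigcap_{X\in\X}X.$$
Duality exchanges the roles of $\A$ and $\X$, and those of $W$ and $\Wb$.

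\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[(a)] Two members with a common lower bound and a common upper bound in $\F$ are comparable.
\item[(b)] A set that contains no member is the bottom of a diamond whose other elements are members. Dually, a set contained in no member is the top of such a diamond.
\item[(c)] Suppose that $Z\notin\F$ contains a member and is contained in a member. Then there are $A\in\A$, $X\in\X$ and $M\in\F$ such that $M$ is incomparable to $Z$, $A\subseteq M\cap Z$ and $M\cup Z\subseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) says that $\F$ has no diamond, and (b) is immediate from saturation. For (c), take a diamond in $\F\cup\{Z\}$. If $Z$ were its bottom, then replacing $Z$ by a member below it would give a diamond in $\F$. Similarly $Z$ is not its top. So $Z$ is a middle element, and we let $M$ be the other one.
\end{proof}

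A pair $(M,T)$ of members is a \textit{cover}, with bottom $M$ and top $T$, if $M\subsetneq T$ and no member lies strictly between them. We call a cover a \textit{$W$-step} if $T\setminus M\subseteq W$, and a \textit{$\Wb$-step} if $T\setminus M\subseteq\Wb$.

\begin{lemma}\label{onecover}
If $(M,T)$ is a $W$-step, then it is the only cover with top $T$. Dually, if $(M,T)$ is a $\Wb$-step, then it is the only cover with bottom $M$.
\end{lemma}
\begin{proof}
Let $(M',T)$ be a cover and take $A\in\A$ with $A\subseteq M'$. Since $A\subseteq T$ and $A\cap W=\emptyset$, we have $A\subseteq M$. By Lemma~\ref{basic}(a), $M$ and $M'$ are comparable, and so they are equal.
\end{proof}

The next lemma produces steps. Part (b) is known; see \cite{minimal,exact}, and \cite{ferrara} for the case $\emptyset\in\F$. Part (a) extends the same maximality argument from single points to subsets of $W$.

\begin{lemma}\label{step}
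Let $A\in\A$.
\begin{enumerate}
\item[(a)] Let $J$ be a non-empty subset of $W$ such that $A\cup J$ is contained in a member. Let $M$ be maximal among the members for which $A\subseteq M$, $J\not\subseteq M$, and $M\cup J$ is contained in a member. Then $(M,M\cup J)$ is a $W$-step.
\item[(b)] For every $i\in W$ there is a $W$-step $(M,M+i)$ with $A\subseteq M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $A$ satisfies the three conditions, so $M$ exists. Suppose that $M\cup J\notin\F$. Lemma~\ref{basic}(c) gives a member $M'$ incomparable to $M\cup J$, and sets $A'\in\A$ and $X\in\X$ lying respectively below and above both of them. As $A'$ avoids $W$, we have $A'\subseteq M$, so $M$ and $M'$ are comparable. Since $M'$ is incomparable to $M\cup J$, it follows that $M\subsetneq M'$ and $J\not\subseteq M'$. But $M'\cup J\subseteq X$, which contradicts the choice of $M$. Hence $M\cup J\in\F$. A member strictly between $M$ and $M\cup J$ would also contradict the choice of $M$.

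(b) By (a), it suffices to show that $A+i$ is contained in a member. If it is not, then it is the top of a diamond. The bottom of this diamond has size at most $|A|-1$ and contains some $A'\in\A$. As $i\notin A'$, we get $A'\subsetneq A$, which is impossible.
\end{proof}

This already determines the extremal families that contain $\emptyset$. The inequality below is from \cite{ferrara}; we need the case of equality.

\begin{proposition}\label{empty}
If $\emptyset\in\F$, then $|\F|\geq n+1$. If equality holds, then $\F$ is a maximal chain or $\F=\{F:|F|\leq1\}$.
\end{proposition}
\begin{proof}
Here $\A=\{\emptyset\}$ and $W=[n]$. For each $i\in[n]$, Lemma~\ref{step}(b) gives a $W$-step $(T_i-i,T_i)$. The sets $T_i$ are non-empty, and they are distinct by Lemma~\ref{onecover}. Thus $|\F|\geq n+1$.

Suppose that $\F=\{\emptyset,T_1,\dots,T_n\}$. From any member we can descend to $\emptyset$ along the chosen steps, and the point $i$ can only be lost on leaving $T_i$. Hence every member containing $i$ contains $T_i$. In particular, if $\{i\}\in\F$, then $T_i=\{i\}$.

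Assume that $\F$ is not a chain, and let $T_i,T_j$ be any incomparable pair. By Lemma~\ref{basic}(a), no member contains both, so no member contains $\{i,j\}$. Therefore $\{i,j\}$ is the top of a diamond, which forces $T_i=\{i\}$ and $T_j=\{j\}$. So a member of size at least $2$ would be comparable to every member. It would then contain $\{i,j\}$, which we have excluded. Hence $\F=\{F:|F|\leq1\}$.
\end{proof}

\textit{From now until the end of the proof of Theorem~\ref{main}, we assume that $\emptyset,[n]\notin\F$.}

Let $\B$ consist of the maximal subsets of $[n]$ that contain no member, and let $\Y$ consist of the minimal subsets of $[n]$ that are contained in no member. Both families are non-empty. Let $\G$ be the family of all middle elements of diamonds whose bottom is in $\B$ and whose other elements are members. Dually, let $\cH$ be the family of all middle elements of diamonds whose top is in $\Y$ and whose other elements are members. These are variants of the families $G(\B)$ and $H(\Y)$ of \cite{exact}; one difference is that we allow $\G$ to meet $\A$, and $\cH$ to meet $\X$.

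\begin{lemma}\label{gen}
The following statements and their duals hold.
\begin{enumerate}
\item[(a)] Every $B\in\B$ is the intersection of two sets in $\G$.
\item[(b)] Every set in $\G$ contains $W$, and $\G\cap\X=\emptyset$.
\item[(c)] We have $|\A|\geq2$ and $W\cup\Wb\neq[n]$.
\item[(d)] If $Y\in\Y$ and $i\in Y$, then $Y\setminus X=\{i\}$ for some $X\in\X$.
\item[(e)] If $\G\cap\cH\neq\emptyset$, then $|\A|+|\X|\geq n+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B\in\B$. By Lemma~\ref{basic}(b), $B$ is the bottom of a diamond, with middle elements $P,Q\in\G$ say. By Lemma~\ref{basic}(a), $P\cap Q$ contains no member, so $B=P\cap Q$ by maximality. This proves (a). The set $B\cup W$ contains no member either, so $W\subseteq B$. Since a middle element lies strictly below the top of its diamond, (b) follows.

For (c), a minimal member below $P$ and a minimal member below $Q$ must be different. Also, a maximal member above $P$ contains $W\cup\Wb$, and it is not $[n]$.

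For (d), take $X\in\X$ containing $Y-i$. It follows that $|\X|\geq|Y|$ for all $Y\in\Y$, and dually that $|\A|\geq n-|B|$ for all $B\in\B$. If $F\in\G\cap\cH$, then $B\subsetneq F\subsetneq Y$ for some $B\in\B$ and $Y\in\Y$, which gives (e).
\end{proof}

\section{Lower bounding the number of non-maximal sets}
Every set in $\A$ avoids $W$, and every set in $\G$ contains it. Their indicator vectors therefore lie in the space $V$ of vectors in $\mathbb R^n$ that are constant on $W$. We show that they span this space. The resulting bound sharpens the estimates in Section 3 of \cite{exact}. It is also related to the known fact that a monotone Boolean function depending on $k$ variables has at least $k+1$ minimal ones and maximal zeros in total; see \cite{lozin}.

\begin{proposition}\label{span}
The indicator vectors of the sets in $\A\cup\G$ span $V$. In particular,
$$|\A\cup\G|\geq\begin{cases}n&\text{if }W=\emptyset,\\ n+1-|W|&\text{if }W\neq\emptyset.\end{cases}$$
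Dually, the same bounds hold for $|\X\cup\cH|$ with $\Wb$ in place of $W$.
\end{proposition}
\begin{proof}
For $v\in\mathbb R^n$ and $F\subseteq[n]$, write $v(F)=\sum_{i\in F}v_i$. If the vectors do not span $V$, then there is a non-zero $v\in V$ with $v(F)=0$ for all $F\in\A\cup\G$. Replacing $v$ by $-v$ if necessary, we may assume that $v([n])\geq0$. Let $S^+=\{i:v_i>0\}$ and $S^-=\{i:v_i<0\}$. Note that a set in $\A$ meets $S^+$ if and only if it meets $S^-$.

If $S^+\cup S^-\subseteq W$, then $v$ is a non-zero multiple of the indicator vector of $W$, and $v(P)\neq0$ for any $P\in\G$. As $\G$ is non-empty, this is impossible. Hence some $A\in\A$ meets $S^+\cup S^-$, and so it meets $S^-$.

We claim that $Z=(A\setminus S^-)\cup S^+$ contains no member. Indeed, if $A'\in\A$ and $A'\subseteq Z$, then $A'$ avoids $S^-$, so it also avoids $S^+$. This gives $A'\subseteq A\setminus S^-\subsetneq A$, contradicting the minimality of $A$.

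Thus $Z\subseteq B$ for some $B\in\B$, and $B=P\cap Q$ for some $P,Q\in\G$. Since $A\not\subseteq B$, we may assume that $A\not\subseteq P$. Then $P$ contains all of $S^+$, and it misses a point of $A\setminus Z\subseteq S^-$. Therefore $v(P)>v([n])\geq0$, a contradiction.
\end{proof}

When $W$ is large, we need more sets. We find them by applying Lemma~\ref{step}(a) to smaller and smaller subsets of $W$, each time discarding a point that the latest step has added.

\begin{lemma}\label{peel}
Suppose that $w=|W|\geq1$. There are a set $A_0\in\A$, an ordering $i_1,\dots,i_w$ of $W$, and $W$-steps $(M_1,T_1),\dots,(M_w,T_w)$ such that, with $J_k=\{i_1,\dots,i_k\}$,
$$A_0\subseteq M_k,\qquad i_k\notin M_k\qquad\text{and}\qquad T_k=M_k\cup J_k\qquad\text{for all }k\in[w].$$
Moreover, $M_1,\dots,M_w$ are distinct, and $T_1,\dots,T_w$ are distinct.
\end{lemma}
\begin{proof}
Choose $P\in\G$ and $A_0\in\A$ with $A_0\subseteq P$, so that $A_0\cup W\subseteq P$. Start with $J_w=W$. For $k=w,\dots,1$ in turn, let $M_k$ be given by Lemma~\ref{step}(a) for $A_0$ and $J_k$, put $T_k=M_k\cup J_k$, choose $i_k\in J_k\setminus M_k$, and let $J_{k-1}=J_k-i_k$.

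Let $k<l$. The point $i_l$ lies in $T_l\setminus M_l$ but not in $T_k\setminus M_k$, so the two steps are different. By Lemma~\ref{onecover}, $T_k\neq T_l$. If $M_k=M_l$, then $M_l\subsetneq T_k\subsetneq T_l$, which is impossible as $(M_l,T_l)$ is a cover.
\end{proof}

Whenever $W\neq\emptyset$, we fix such a choice and keep the notation of Lemma~\ref{peel}.

\begin{corollary}\label{nonmax}
If $\A\cap\X=\emptyset$, then $|\F|\geq n+\max\{|\A|,|\X|\}$.
\end{corollary}
\begin{proof}
By duality, it suffices to find $n$ members outside $\X$. No set in $\A\cup\G$ is maximal, so if $W=\emptyset$ we are done by Proposition~\ref{span}. Otherwise we also take $M_1,\dots,M_w$, none of which is maximal. They do not contain $W$, so none lies in $\G$. They all contain $A_0$, so at most one lies in $\A$. This gives at least $(n+1-w)+(w-1)=n$ sets.
\end{proof}

Corollary~\ref{nonmax} uses the bottoms of the steps, and is strong when $\X$ is large. The tops give a bound that is strong when $\X$ is small.

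\begin{lemma}\label{tops}
If $W\neq\emptyset$ and $\Wb=\emptyset$, then at most $|\X|-1$ of the sets $T_1,\dots,T_w$ lie in $\A\cup\G\cup\X\cup\cH$.
\end{lemma}
\begin{proof}
No $T_k$ lies in $\A$. Let $m$ be the largest index with $T_m\in\cH$, taking $m=0$ and $J_0=\emptyset$ if there is none. Let $K=\{k>m:T_k\in\G\cup\X\}$. It is enough to show that $|\X|\geq|K|+m+1$.

For each $k\in K$ choose $X_k\in\X$ containing $T_k$. These sets are distinct. Indeed, if $X_k=X_l$ with $k\neq l$, then $T_k$ and $T_l$ both lie between $A_0$ and $X_k$, so they are comparable, say $T_k\subsetneq T_l$. Then $T_k$ is not maximal, so $T_k\in\G$ and $W\subseteq T_k$. But $T_k\subseteq M_l$ by Lemma~\ref{onecover}, contradicting $i_l\notin M_l$.

Every $X_k$ contains $A_0\cup J_m$, so it remains to find $m+1$ maximal members that do not. If $m=0$, there is one because $A_0\neq\emptyset=\Wb$. If $m\geq1$, then $A_0\cup J_m\subseteq T_m\subseteq Y$ for some $Y\in\Y$. The set $A_0\cup J_m$ has at least $m+1$ points, and Lemma~\ref{gen}(d) gives a different maximal member missing each of them.
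\end{proof}

\section{Proof of the main results}
We first dispose of two special situations. The next argument is taken from \cite{exact}.

\begin{proposition}\label{isolated}
If $\A\cap\X\neq\emptyset$, then $|\F|\geq\frac{3n}{2}+1$.
\end{proposition}
\begin{proof}
Let $X\in\A\cap\X$, so that $X$ is incomparable to every other member. By duality we may assume that $|X|\geq\frac n2$. For $i\in X$, the set $X-i$ is the bottom of a diamond. Each of the other three elements $F$ of this diamond is comparable to another member. Hence $F\neq X$, and so $X\setminus F=\{i\}$. Counting $X$ as well, we get $|\F|\geq3|X|+1$.
\end{proof}

A point lying in both $W$ and $\Wb$ can be deleted.

\begin{proposition}\label{delete}
Let $i\in W\cap\Wb$. Then $\F'=\{F-i:F\in\F\}$ is a diamond-saturated family with ground set $[n]-i$. It contains neither $\emptyset$ nor $[n]-i$, and $|\F'|\leq|\F|-2$.
\end{proposition}
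\begin{proof}
If $\{i\}$ were a member it would be minimal, and if $[n]-i$ were a member it would be maximal. Both are ruled out by $i\in W\cap\Wb$, so $\emptyset,[n]-i\notin\F'$.

Suppose that $F,F',M,M'$ are members, and that $M-i$ and $M'-i$ both lie between $F-i$ and $F'-i$. A minimal member below $F$ avoids $i$, and a maximal member above $F'$ contains $i$. These are common bounds for $M$ and $M'$, so $M$ and $M'$ are comparable. It follows that $\F'$ has no diamond. Taking $F=M$ and $F'=M'$, we also see that
\begin{equation}\label{lift}
\text{if }M,M'\in\F\text{ and }M-i\subseteq M'-i,\text{ then $M$ and $M'$ are comparable.}
\end{equation}

Now let $Z\subseteq[n]-i$ with $Z\notin\F'$, and suppose that $\F'\cup\{Z\}$ has no diamond. Neither $Z$ nor $Z+i$ is in $\F$. By \eqref{lift}, a diamond formed by three members with bottom $Z$, or with top $Z+i$, would remain a diamond after deleting $i$. So, by Lemma~\ref{basic}(b), $Z$ contains a member and $Z+i$ is contained in a member.

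Applying Lemma~\ref{basic}(c) to $Z$ and to $Z+i$, we obtain a member $M$ incomparable to $Z$ and a member $M'$ incomparable to $Z+i$. Each of $M-i$ and $M'-i$ shares a lower and an upper bound in $\F'$ with $Z$, and is therefore comparable to $Z$. This is only possible if
$$M-i\subseteq Z\subseteq M',\qquad i\in M\qquad\text{and}\qquad i\notin M'.$$
Then \eqref{lift} gives $M'\subseteq M-i$, so $Z=M'\in\F$, a contradiction. Hence $\F'$ is saturated.

Finally, by Lemma~\ref{step}(b) there is a cover of the form $(M,M+i)$. Suppose there is only one. By the same lemma and its dual, $M$ contains every minimal member and is contained in every maximal member. Thus $[n]\setminus W\subseteq M\subseteq\Wb$, contradicting Lemma~\ref{gen}(c). So there are at least two such covers, and each becomes a single set in $\F'$.
\end{proof}

We now come to the case that needs two different counts.

\begin{proposition}\label{both}
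Suppose that $W$ and $\Wb$ are non-empty and disjoint, and that $\A\cup\G$ and $\X\cup\cH$ are disjoint. Then $|\F|\geq\frac{3n}{2}+1$.
\end{proposition}
\begin{proof}
Let $R=[n]\setminus(W\cup\Wb)$, which is non-empty by Lemma~\ref{gen}(c). Define
\begin{align*}
\U&=\{F\in\F\setminus\X:[n]\setminus W\subseteq F\},\\
\cL&=\{F\in\F\setminus\A:F\subseteq\Wb\},\\
\N&=\{F\in\F:F\text{ splits both $W$ and $\Wb$}\},
\end{align*}
and put $s=|\U|+|\cL|+|\N|$. Duality exchanges $\U$ and $\cL$.

\begin{claim}\label{first}
$|\F|\geq n+|R|+2+s$.
\end{claim}
\begin{proof}
By Proposition~\ref{span}, the family $\mathcal E=\A\cup\G\cup\X\cup\cH$ has at least $2n+2-|W|-|\Wb|=n+|R|+2$ members. It suffices to check that $\mathcal E$, $\U$, $\cL$ and $\N$ are pairwise disjoint.

No set in $\A\cup\G\cup\cL$ splits $W$, and no set in $\X\cup\cH\cup\U$ splits $\Wb$. So $\N$ is disjoint from the other three families. Also $\U\cap\cL=\emptyset$, as $R\neq\emptyset$.

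Let $F\in\U$. By definition $F\notin\X$. As $F$ contains every minimal member and $|\A|\geq2$, we have $F\notin\A$. As $F\neq[n]$, it does not contain $W$, so $F\notin\G$. Finally, $F$ contains the non-empty set $\Wb$, which every set in $\cH$ avoids. Hence $\U\cap\mathcal E=\emptyset$, and dually $\cL\cap\mathcal E=\emptyset$.
\end{proof}

For the second count, let $\Gamma$ be the graph on $\F$ whose edges are the $W$-steps and the $\Wb$-steps. Since $W\cap\Wb=\emptyset$, no edge is of both kinds.

\begin{claim}\label{edges}
$\Gamma$ has at least $2|W|+2|\Wb|-|\U|-|\cL|$ edges.
\end{claim}
\begin{proof}
Consider the $w$ steps $(M_k,T_k)$ of Lemma~\ref{peel}. Their bottoms are distinct, so $M_k\notin\U$ for at least $w-|\U|$ values of $k$. Fix such a $k$. As $M_k$ is not maximal, it does not contain $[n]\setminus W$, so there is $A\in\A$ with $A\not\subseteq M_k$. Lemma~\ref{step}(b) gives a step $(M,M+i_k)$ with $A\subseteq M$.

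This step is not $(M_k,T_k)$, because $A\not\subseteq M_k$. It is not $(M_l,T_l)$ for any $l\neq k$, because $i_l\in T_l\setminus M_l$. Different values of $k$ give different steps, so there are at least $2|W|-|\U|$ steps of this kind in total. Dually, the number of $\Wb$-steps is at least $2|\Wb|-|\cL|$.
\end{proof}

\begin{claim}\label{cycles}
Every cycle of $\Gamma$ passes through a set in $\N$ that has degree $2$ in $\Gamma$.
\end{claim}
\begin{proof}
Let $C$ be inclusion-minimal among the vertices of the cycle. Its two neighbours $C_1,C_2$ on the cycle both cover it, so they are incomparable. By Lemma~\ref{onecover}, both of these edges are $W$-steps. Follow the cycle upwards from $C$ through $C_1$, and stop at the first vertex $D$ from which it goes down. The two neighbours $D_1,D_2$ of $D$ on the cycle are both covered by $D$, so they are incomparable and both of these edges are $\Wb$-steps.

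Our increasing path from $C$ to $D$ thus begins with a $W$-step and ends with a $\Wb$-step. So some vertex $F$ on it is the top of a $W$-step and the bottom of a $\Wb$-step. By Lemma~\ref{onecover}, $F$ has degree $2$ in $\Gamma$. Clearly $F$ meets $W$ and does not contain $\Wb$.

If $W\subseteq F$, then $C_1\cup C_2\subseteq C\cup W\subseteq F$, and $C,C_1,C_2,F$ form a diamond. If $F\cap\Wb=\emptyset$, then $F\subseteq D\setminus\Wb\subseteq D_1\cap D_2$, and $F,D_1,D_2,D$ form a diamond. Hence $F\in\N$.
\end{proof}

For each set in $\N$ of degree $2$, choose an edge at that set, and delete all the chosen edges. By Claims~\ref{edges} and~\ref{cycles}, what remains is a forest on $\F$ with at least $2(n-|R|)-s$ edges.

Sets in the same component have the same intersection with $R$. As $R\cap W=\emptyset$, Proposition~\ref{span} shows that the indicator vectors of the sets $F\cap R$, for $F\in\F$, span $\mathbb R^R$. So the forest has at least $|R|$ components, and therefore
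$$|\F|\geq 2(n-|R|)-s+|R|=2n-|R|-s.$$
Adding this to Claim~\ref{first} gives $2|\F|\geq3n+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$. For $n=1$ there is nothing to prove, as the empty family is not saturated. Let $n\geq2$. If $W\cap\Wb\neq\emptyset$, then Proposition~\ref{delete} and the induction hypothesis give
$$|\F|\geq\frac{3(n-1)}{2}+3>\frac{3n}{2}+1.$$
So we may assume that $W\cap\Wb=\emptyset$. By Proposition~\ref{isolated}, we may also assume that $\A\cap\X=\emptyset$, so that Corollary~\ref{nonmax} applies.

If $\G\cap\cH\neq\emptyset$, then $\max\{|\A|,|\X|\}\geq\frac n2+1$ by Lemma~\ref{gen}(e), and Corollary~\ref{nonmax} finishes the proof. Assume therefore that $\G\cap\cH=\emptyset$. Together with Lemma~\ref{gen}(b) and its dual, this shows that $\A\cup\G$ and $\X\cup\cH$ are disjoint. Three cases remain.

\medskip
\noindent\textbf{Case 1.} \textit{Both $W$ and $\Wb$ are empty.}

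Proposition~\ref{span} gives $|\F|\geq2n\geq\frac{3n}{2}+1$.

\medskip
\noindent\textbf{Case 2.} \textit{Exactly one of $W$ and $\Wb$ is empty.}

By duality we may assume that $\Wb=\emptyset$. We count $\A\cup\G$, then $\X\cup\cH$, and then the sets $T_k$ that lie in neither. By Proposition~\ref{span} and Lemma~\ref{tops},
$$|\F|\geq(n+1-w)+n+(w-|\X|+1)=2n+2-|\X|.$$
Corollary~\ref{nonmax} gives $|\F|\geq n+|\X|$. Adding the two inequalities, we get $2|\F|\geq3n+2$.

\medskip
\noindent\textbf{Case 3.} \textit{Both $W$ and $\Wb$ are non-empty.}

This is Proposition~\ref{both}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose that $|\F|\leq n+1$. As $n+1<\frac{3n}{2}+1$, Theorem~\ref{main} shows that $\F$ contains $\emptyset$ or $[n]$. By Proposition~\ref{empty} or its dual, $|\F|=n+1$ and $\F$ is one of the listed families.

Conversely, the listed families have size $n+1$ and contain no diamond. A set outside a maximal chain forms a diamond with $\emptyset$, $[n]$ and the set of the same size in the chain. A set with at least two points forms a diamond with $\emptyset$ and two of its singletons. The third family is dual to the second. So all of them are saturated.
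\end{proof}

\section{Concluding remarks}
For $n\geq3$, let $d(n)$ be the least size of a diamond-saturated family with ground set $[n]$ that contains neither $\emptyset$ nor $[n]$. Consider the sets $\{1\},\{1,2\},\dots,\{1,n\}$ together with their complements. This family has no chain of three sets, so it has no diamond. Any other set is the top of a diamond if it contains $1$, and the bottom of a diamond if it does not. With Theorem~\ref{main}, this gives
$$\frac{3n}{2}+1\leq d(n)\leq2n.$$
The same example shows that Proposition~\ref{span} and Corollary~\ref{nonmax} can both hold with equality.

Part (ii) of Conjecture~\ref{conj} asserts that $d(n)=2n-O(1)$, and our proof isolates one obstacle to it. Suppose that $W=\Wb=\emptyset$ and $\A\cap\X=\emptyset$. Then Proposition~\ref{span} gives $|\F|\geq2n-|\G\cap\cH|$. In particular, by Lemma~\ref{gen}(e), such a family has at least $2n$ members if $|\A|+|\X|\leq n+1$. It has at least $2n-c$ members if $\max\{|\A|,|\X|\}\geq n-c$. What we cannot exclude is a family in which $\A$, $\X$ and $\G\cap\cH$ each have about $\frac n2$ members and together make up almost everything. We have not been able to construct such a family either.

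\begin{question}
Is there an $\varepsilon>0$ such that $d(n)\geq\left(\frac32+\varepsilon\right)n$ for all sufficiently large $n$?
\end{question}

\end{document}
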